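\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\len}{\operatorname{length}}

\title{On factoriality of threefolds with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\mathbb{C}$ throughout.}

\begin{document}

\begin{abstract}
We show that a hypersurface in $\PP^{4}$ of degree $n$ is factorial
if its class exceeds $(n+1)(n-1)^{2}(n-2)$, and that a double cover
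of $\PP^{3}$ is factorial if its branch surface has degree $2r$ and
class greater than $2r(2r-1)(2r-2)$. Nothing is assumed about the
singularities. Both bounds are sharp, and we describe the
non-factorial 3-folds that attain them.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

A singular hypersurface in $\PP^{4}$, unlike a smooth one, can
contain surfaces that are not complete intersections. The same
phenomenon occurs for double solids. It matters in birational
geometry whether such a 3-fold is factorial\footnote{Here this means
that it is normal and that its divisor class group is generated by
the pull back of a hyperplane. Equivalently, its graded coordinate
ring is a unique factorization domain.} (see \cite{Me04}), and one
expects factoriality to fail only when the 3-fold is very singular.

Let $X$ be the double cover of $\PP^{3}$ branched over a surface $S$
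of degree $2r\ge 4$, and let $V\subset\PP^{4}$ be a hypersurface of
degree $n\ge 3$. When $X$ and $V$ are nodal, Cheltsov proved in
\cite{Ch05} that they are factorial if they have at most
$\frac{(2r-1)r}{3}$ and $\frac{(n-1)^{2}}{4}$ nodes respectively. He
also conjectured the optimal bounds, and established them in
\cite{Ch09} and \cite{Ch10a}.

\begin{theorem}
\label{theorem:nodal}
If $X$ is nodal and has fewer than $(2r-1)r$ nodes, then $X$ is
factorial. If $V$ is nodal and has fewer than $(n-1)^{2}$ nodes, then
$V$ is factorial.
\end{theorem}

The extremal nodal 3-folds are described in \cite{Ch09} and
\cite{Ch10b}. Kloosterman found another proof of these results, and
showed that for $n\ge 7$ a non-factorial nodal hypersurface with at
most $2(n-1)(n-2)$ nodes contains a plane or a quadric surface (see
\cite{Kl22}).

For other singularities there are cohomological descriptions of the
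defect (see \cite{Di90}, \cite{Ra08}, \cite{PP25}, \cite{JS25}).
However, the numerical criteria that we have found in the literature
are linear in the degree and apply to isolated singularities only.
Thus $V$ is factorial if its singular points are ordinary points of
multiplicities $m_{i}$ with $\sum m_{i}<n$ (see \cite{PRS14}).
Lindner also allows points of type $A_{k}$, counted with weight
$2\lceil k/2\rceil$, and gives a linear bound for the total Tjurina
number of a hypersurface with defect (see \cite{Li20}).

Our aim is to remove every hypothesis on the singularities from
Theorem~\ref{theorem:nodal} while keeping it sharp. We measure the
singularities of a hypersurface $B\subset\PP^{m+1}$ of degree $n$ by
its class\footnote{The class of $B$ is the number of smooth points of
$B$ whose tangent hyperplane belongs to a given general pencil. For
integral $B$ it is the degree of the dual variety if the latter is a
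hypersurface, and zero otherwise.} $d^{*}(B)$. It equals $n(n-1)^{m}$
if $B$ is smooth, and each node lowers it by $2$.

\begin{theorem}
\label{theorem:first}
If $d^{*}(S)>2r(2r-1)(2r-2)$, then $X$ is factorial. If
$d^{*}(S)=2r(2r-1)(2r-2)$, then $X$ fails to be factorial exactly
when $S$ has an equation $g_{r}^{2}+h_{1}f_{2r-1}=0$, where the
subscripts are the degrees of the forms.
\end{theorem}

\begin{theorem}
\label{theorem:second}
If $d^{*}(V)>(n+1)(n-1)^{2}(n-2)$, then $V$ is factorial. If
$d^{*}(V)=(n+1)(n-1)^{2}(n-2)$, then $V$ fails to be factorial
exactly when it contains a plane.
\end{theorem}

\begin{remark}
\label{remark:sharp}
The two bounds can be written as
$$
2r(2r-1)^{2}-2(2r-1)r\quad\text{and}\quad n(n-1)^{3}-2(n-1)^{2}.
$$
Hence for nodal 3-folds we recover Theorem~\ref{theorem:nodal} with
its extremal cases. The bounds are attained for all $r$ and $n$.
Indeed, a general surface $g_{r}^{2}+h_{1}f_{2r-1}=0$ has $(2r-1)r$
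nodes, a general hypersurface containing a plane has $(n-1)^{2}$
nodes, and they have no other singular points (see \cite{Ch05}).
\end{remark}

The singularities in Theorems~\ref{theorem:first} and
\ref{theorem:second} need not be isolated, rational or log canonical.

\begin{example}
\label{example:line}
Suppose that $S$ has a double line with $4r-4$ ordinary pinch points,
and that the other singular points of $S$ are $s$ nodes. The
classical formula for the class gives
$d^{*}(S)=2r(2r-1)^{2}-(14r-12)-2s$. So $X$ is factorial whenever
$s<2(r-1)(r-3)$.
\end{example}

For isolated singularities we can say more. Write $\mu_{p}$ for the
Milnor number of a singular point $p$.

\begin{theorem}
\label{theorem:third}
Let $Y$ be $X$ or $V$, and suppose that $Y$ has isolated
singularities. Let $D$ be a Weil divisor on $Y$ that is not linearly
equivalent to a multiple of the hyperplane class. Then
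$$
\sum_{p}\Big\lceil\frac{\mu_{p}}{2}\Big\rceil\ge
\begin{cases}
(2r-1)r&\text{if }Y=X,\\
(n-1)^{2}&\text{if }Y=V,
\end{cases}
$$
where $p$ runs over the points at which $D$ is not Cartier.
\end{theorem}

\begin{example}
\label{example:tangency}
Fix two smooth curves of degree $n-1$ in the plane $x=y=0$ in
$\PP^{4}$ that meet with multiplicities $k_{1},\ldots,k_{s}$. Let $g$
and $h$ be general forms of degree $n-1$ that cut out these curves.
The hypersurface $xg+yh=0$ contains a plane, and its singular points
have types $A_{2k_{1}-1},\ldots,A_{2k_{s}-1}$. Since
$\sum k_{i}=(n-1)^{2}$, it attains the bounds of
Theorems~\ref{theorem:second} and \ref{theorem:third}.
\end{example}

For special kinds of singularities smaller weights may suffice. In
particular, Theorem~\ref{theorem:third} does not imply the conjecture
of \cite{PRS14}, which gives an ordinary $m$-fold point the weight
$(m-1)^{2}$.

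On a normal projective variety of dimension at least $4$, restriction
to a general member of an ample free linear system is injective on
class groups (see \cite[Theorem~1]{RS06}). A hypersurface or a double
cover is normal if its general three-dimensional section is normal.
So our results extend to all higher dimensions.

\begin{corollary}
\label{corollary:higher}
A hypersurface of degree $n$ in $\PP^{s}$, $s\ge 4$, is factorial if
its section by a general $\PP^{4}$ has class greater than
$(n+1)(n-1)^{2}(n-2)$. A double cover of $\PP^{s}$, $s\ge 3$,
branched in degree $2r$ is factorial if the section of the branch
divisor by a general $\PP^{3}$ has class greater than
$2r(2r-1)(2r-2)$.
\end{corollary}

The proofs go as follows. A divisor class gives a form $Q$ on the
critical scheme $\Gamma$ of a general pencil of hyperplane sections.
We bound the rank of multiplication by $Q$ from below by a Hilbert
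function argument on a hyperplane section. This step adapts to
modules the method of Kloosterman \cite{Kl22}, which goes back to
Green \cite{Gr88}. The other main step is the identity $Q^{2}=0$ on
$\Gamma$, which shows that the singularities lower the class by twice
this rank. The form $Q$ is modelled on the Chern character of a
matrix factorization (see \cite{PV12}), but we construct it directly.

\section{Preliminaries.}
\label{section:preliminaries}

We first list the known results that will be used. The numbers
$d_{i}$ below are the mixed intersection numbers of two nef divisors
on the graph of the Gauss map (see \cite{Pi78}), so the first
assertion is the Khovanskii--Teissier inequality (see
\cite[\S1.6]{La04}). For the others, see \cite{Lau76} and
\cite[Chapter~II]{Te73}.

\begin{theorem}
\label{theorem:polar}
Let $B\subset\PP^{m+1}$ be an integral hypersurface of degree
$n=d_{0}$, and let $d_{i}$ be the class of its section by a general
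$\PP^{i+1}$.
\begin{enumerate}
\item One has $d_{i-1}d_{i+1}\le d_{i}^{2}$ for $0<i<m$.
\item If $B$ has isolated singularities, then
$d^{*}(B)=n(n-1)^{m}-\sum(\mu_{p}+\mu_{p}')$, where $\mu_{p}'\ge 1$
is the Milnor number of a general hyperplane section through the
singular point $p$.
\item If germs $G(t,x)$ and $G(0,x)$ define isolated singularities,
then the sum of their Milnor numbers is the colength of the ideal
generated by $G$ and the derivatives $\partial G/\partial x_{i}$.
\end{enumerate}
\end{theorem}

We need the Lefschetz theorem in the form given in
\cite[Part~II, \S1.2]{GM88}.

\begin{theorem}
\label{theorem:Lefschetz}
Let $W$ be a smooth connected quasi-projective 3-fold, let
$W\to\PP^{s}$ be a morphism with finite fibers, and let $W'$ be the
preimage of a general hyperplane. Then the pair $(W,W')$ is
$2$-connected.
\end{theorem}

The next theorem collects properties of the filtration that defines
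the spectrum (see \cite{Va82}, \cite{SS85}, \cite[\S1]{JKSY19}). The
inclusion $\mm\mathcal{V}^{\alpha}\subset\mathcal{V}^{>\alpha}$ is
\cite[Proposition~1.2]{JKSY24}.

\begin{theorem}
\label{theorem:spectrum}
Let $G:(\C^{4},0)\to(\C,0)$ have an isolated critical point, and let
$\mm$ be the maximal ideal of the origin. The module of germs
$\Omega^{4}/dG\wedge\Omega^{3}$ has a finite decreasing filtration by
submodules $\mathcal{V}^{\alpha}$, $\alpha\in\mathbb{Q}$, such that
$$
\dim\mathrm{Gr}_{\mathcal{V}}^{\alpha}=\dim\mathrm{Gr}_{\mathcal{V}}^{4-\alpha},\qquad
\mm\mathcal{V}^{\alpha}\subset\mathcal{V}^{>\alpha}.
$$
If all periods of $\Theta/dG$ on the Milnor fibers $G=\varepsilon$
are constant multiples of $\varepsilon$, then the class of the
$4$-form $\Theta$ lies in $\mathcal{V}^{2}$.
\end{theorem}

The last two statements are special cases of the regularity theorem
of \cite{GLP83} and of the hyperplane restriction theorem of
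\cite{Gr89}.

\begin{theorem}
\label{theorem:GLP}
If $C\subset\PP^{s}$ is an integral curve of degree $e$, then
$H^{1}(\mathcal{I}_{C}(e-1))=0$.
\end{theorem}

\begin{theorem}
\label{theorem:Green}
Let $A$ be a standard graded algebra with $\dim A_{j}\le j$. Then
$(A/\ell A)_{j}=0$ for a general linear form $\ell$.
\end{theorem}

From Theorem~\ref{theorem:Green} we deduce a version for modules of
the estimate used in \cite{Kl22}.

\begin{lemma}
\label{lemma:growth}
Let $0\le\tau<a\le b$ be integers. Let $N$ be a graded module of
finite length over a standard graded polynomial ring, with generators
of degree at most $\tau$ and relations of degree at most $b$. Let $E$
be a graded quotient of $N$ with $E_{a+b-2-\tau}\ne 0$. Then
$$
\dim E_{k}\ge\min(k+1,\ a,\ a+b-1-k)-\tau
$$
for all $k$. In particular, $\dim E\ge(a-\tau)(b-\tau)$.
\end{lemma}

\begin{proof}
Put $e_{k}=\dim E_{k}$, and suppose that $e_{k}\le k-\tau$. The
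module $E$ has a filtration whose quotients are cyclic and generated
in degrees at most $\tau$. Theorem~\ref{theorem:Green}, applied to
these quotients, gives $E_{k}=\ell E_{k-1}$ for a general linear form
$\ell$. Hence $E_{k+1}=\ell E_{k}$ and $e_{k+1}\le e_{k}$.

We claim that $e_{k+1}<e_{k}$ if in addition $k\ge b-1$ and
$e_{k}>0$. Otherwise $\ell:E_{k}\to E_{k+1}$ is bijective, and every
linear form $z$ gives an operator $\ell^{-1}z$ on $E_{k}$. These
operators commute, because $E_{k}=\ell E_{k-1}$. So there are a
functional $\phi\ne 0$ on $E_{k+1}$ and a point $q$ of the affine
space with $\ell(q)=1$ such that $\phi(ze)=z(q)\phi(\ell e)$ for all
$e\in E_{k}$. Put $\phi(e)=\phi(\ell^{k+1-j}e)$ for $e\in E_{j}$ and
$j\le k$. Then $\phi(ze)=z(q)\phi(e)$ whenever $\deg e\le k$. The
generators and relations of $N$ have degree at most $k+1$, so $\phi$
defines a non-zero homomorphism from $N$ to the residue field of $q$.
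This is impossible, since $\ell$ is nilpotent on $N$.

Suppose that the asserted inequality fails for some $k\ge b-1$. Then
$e_{k}\le a+b-2-\tau-k\le k-\tau$. From degree $k$ on, the dimensions
decrease strictly until they vanish, which gives
$E_{a+b-2-\tau}=0$. So the inequality holds for $k\ge b-1$, and in
particular $e_{b-1}\ge a-\tau$. If it fails for some $k<b-1$, then
$e_{k}\le k-\tau$ and $e_{b-1}\le e_{k}<a-\tau$, a contradiction.
Finally, the positive values of the lower bound add up to
$(a-\tau)(b-\tau)$.
\end{proof}

\section{Differential forms.}
\label{section:forms}

This section attaches a $3$-form to a divisor class and proves that
one of its coefficients has square zero on the critical scheme of a
pencil. From now on $X$ and $V$ are treated together. Let $Y$ be one
of them, and put
$$
\begin{array}{lllll}
B=S,&m=2,&a=r,&n=2r&\text{if }Y=X,\\
B=V,&m=3,&a=n-1&&\text{if }Y=V.
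\end{array}
$$
Put $b=n-1$. Then $2\le a\le b$, and the bounds in
Theorems~\ref{theorem:first} and \ref{theorem:second} both equal
$nb^{m}-2ab$.

The 3-fold $Y$ is given by a polynomial $F$ of weight $n$ in
$R=\C[y_{0},y_{1},x_{1},x_{2},x_{3}]$, where $x_{3}$ has weight $n-a$
and the other variables have weight $1$. For $Y=X$ we take
$F=x_{3}^{2}-f$, where $f$ is the equation of $S$. Write
$F_{i}=\partial F/\partial x_{i}$, and let
$$
\Gamma=\mathrm{Proj}\big(R/(F,F_{1},F_{2},F_{3})\big).
$$
Put $dx=dx_{1}\wedge dx_{2}\wedge dx_{3}$. The coefficient of $dx$ in
a $3$-form $\omega$ is denoted by $Q_{\omega}$.

\begin{definition}
\label{definition:represent}
Let $A$ be an affine open subset of an affine space, and let $G$ be a
non-zero regular function on $A$ whose zero scheme $W$ is normal. Let
$W^{\circ}\subset W$ be a smooth open subset whose complement has
codimension at least $2$. Let $L$ be a line bundle on $W^{\circ}$
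with transition functions $g_{ij}$ on a cover $\{W_{i}\}$. A regular
$3$-form $\omega$ on $A$ \emph{represents} $L$ if there are sections
$\beta_{i}$ of $\Omega^{2}_{A}\vert_{W_{i}}$ such that
$$
\omega\vert_{W_{i}}=dG\wedge\beta_{i},\qquad
\beta_{j}-\beta_{i}=dG\wedge d\log g_{ij}.
$$
A $3$-form is \emph{trivial} if it lies in
$dG\wedge\Omega^{2}(A)+G\,\Omega^{3}(A)$.
\end{definition}

Here restriction means restriction of a section of a vector bundle.
A change of trivialization by units $g_{i}$ changes $\beta_{i}$ by
$dG\wedge d\log g_{i}$, so any trivialization of $L$ may be used. The
definition is compatible with pull backs. Namely, suppose that a
morphism $\psi:A'\to A$ maps $W'^{\circ}$ to $W^{\circ}$, where
$(A',\psi^{*}G,W'^{\circ})$ is another triple as above. Then
$\psi^{*}\omega$ represents $\psi^{*}L$.

\begin{lemma}
\label{lemma:existence}
Two forms that represent $L$ differ by a trivial form. If
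$W\setminus W^{\circ}$ has codimension at least $3$ in $W$, then some
form represents $L$.
\end{lemma}

\begin{proof}
Since $W$ is normal and affine, every section of
$\Omega^{k}_{A}\vert_{W^{\circ}}$ comes from a form on $A$. For two
representing forms, the differences $\beta_{i}-\beta_{i}'$ glue to
such a section, which proves the first assertion. In the second one,
$H^{1}(W^{\circ},\OO)=0$ because $W$ is affine and Cohen--Macaulay.
So the cocycle $dG\wedge d\log g_{ij}$ is a coboundary
$\beta_{j}-\beta_{i}$, and the sections $dG\wedge\beta_{i}$ glue.
\end{proof}

\begin{lemma}
\label{lemma:square}
Let $A\subset\C^{4}$ have coordinates $t,x_{1},x_{2},x_{3}$, and put
$G_{i}=\partial G/\partial x_{i}$. Suppose that $G,G_{1},G_{2},G_{3}$
have a single common zero $p$, and that $\omega$ represents a line
bundle $L$ on $W^{\circ}=W\setminus p$. Then
$Q_{\omega}^{2}\in(G,G_{1},G_{2},G_{3})$.
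\end{lemma}

\begin{proof}
Put $Q=Q_{\omega}$. The morphism $t:W^{\circ}\to\C$ is smooth. So
forms relative to $t$ give an exact sequence
$$
0\to\Omega^{1}_{W^{\circ}/t}\xrightarrow{dG\wedge}
\Omega^{2}_{A/t}\vert_{W^{\circ}}\xrightarrow{dG\wedge}
\OO_{W^{\circ}}\,dx\to 0.
$$
By Definition~\ref{definition:represent}, the connecting homomorphism
sends $Q\,dx$ to the image of the Chern class
$c=[d\log g_{ij}]\in H^{1}(\Omega^{1}_{W^{\circ}})$. On the three
open sets $G_{i}\ne 0$, which cover $W^{\circ}$, the form $Q\,dx$
lifts to
$$
\frac{Q\,dx_{2}\wedge dx_{3}}{G_{1}},\qquad
\frac{Q\,dx_{3}\wedge dx_{1}}{G_{2}},\qquad
\frac{Q\,dx_{1}\wedge dx_{2}}{G_{3}}.
$$
Hence the image of $c$ is given by a cocycle with
$c_{12}=-Q\,dx_{3}/(G_{1}G_{2})$ and
$c_{23}=-Q\,dx_{1}/(G_{2}G_{3})$. Up to sign, the class
$dt\wedge c\wedge c\in H^{2}(\Omega^{3}_{W^{\circ}})$ is therefore
given by the cocycle
$$
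\frac{Q^{2}}{G_{1}G_{2}G_{3}}\cdot\frac{dt\wedge dx_{3}\wedge dx_{1}}{G_{2}},
$$
in which the second factor generates $\Omega^{3}_{W^{\circ}}$.

Let $\tilde{W}\to W$ be a resolution that is an isomorphism over
$W^{\circ}$. The bundle $L$ extends to $\tilde{W}$, so
$dt\wedge c\wedge c$ comes from $H^{2}(\Omega^{3}_{\tilde{W}})$. This
group is zero by the Grauert--Riemenschneider theorem (see
\cite[Theorem~4.3.9]{La04}), because $W$ is affine. Thus
$$
Q^{2}(G_{1}G_{2}G_{3})^{k}\in(G_{1}^{k+1},G_{2}^{k+1},G_{3}^{k+1})\OO_{W,p}
$$
for some $k$. As $G_{1},G_{2},G_{3}$ is a regular sequence in
$\OO_{W,p}$, we get $Q^{2}\in(G_{1},G_{2},G_{3})\OO_{W,p}$.
\end{proof}

Suppose that $Y$ is normal. Let $U$ be its smooth locus, and let
$\hat{U}$ be the smooth locus of the cone
$\hat{Y}=\{F=0\}\subset\C^{5}$. Then $\hat{U}$ is a $\C^{*}$-bundle
over $U$. Let $D$ be a Weil divisor on $Y$, and let $L$ be the pull
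back of $\OO_{U}(D)$ to $\hat{U}$. Choose an affine cover $\{U_{i}\}$
of $U$ such that $D$ has an equation $f_{i}$ on $U_{i}$ and some
coordinate $z_{i}$ of weight $1$ has no zeros on $U_{i}$. We use the
transition functions $g_{ij}=f_{j}/f_{i}$ on the preimages
$\hat{U}_{i}$. They have weight $0$.

\begin{proposition}
\label{proposition:square}
The bundle $L$ is represented by a $3$-form $\omega$ on $\C^{5}$ of
weight $2n$, and $Q_{\omega}^{2}$ vanishes on the scheme $\Gamma$.
\end{proposition}

\begin{proof}
We deform $\hat{Y}$ together with $L$. The $R/(F)$-module
$\bigoplus_{k}H^{0}(\OO_{Y}(D)(k))$ is reflexive of rank one. Write
it as the cokernel of an inclusion $\phi:\mathcal{F}\to R^{e}$ of
graded $R$-modules, with $R^{e}$ suitably graded. At a prime of $R$
of height at most $3$ the cokernel is zero or Cohen--Macaulay of
codimension one. So $\mathcal{F}$ is locally free of rank $e$ outside
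a cone $C\subset\C^{5}$ of dimension at most $1$, which is disjoint
from $\hat{U}$. The line bundle $\det\mathcal{F}$ on
$\C^{5}\setminus C$ is trivial, and we trivialize it so that
$\det\phi=F$.

Let $\phi_{1},\ldots,\phi_{s}$ generate
$\mathrm{Hom}(\mathcal{F},R^{e})$, and put
$\phi_{\varepsilon}=\phi+\sum\varepsilon_{i}\phi_{i}$. Then
$\tilde{F}=\det\phi_{\varepsilon}$ extends to a polynomial on
$\C^{5}\times\C^{s}$. Over any point outside $C$, the affine map
$\varepsilon\mapsto\phi_{\varepsilon}$ is onto the space of
$e\times e$ matrices. Hence the hypersurface $\tilde{F}=0$ is smooth
on the open subset $\tilde{U}$ of points that do not lie over $C$ and
at which $\phi_{\varepsilon}$ has corank one. The complement of
$\tilde{U}$ has codimension at least $3$ in this hypersurface. By
Lemma~\ref{lemma:existence}, the line bundle
$\mathrm{coker}(\phi_{\varepsilon})$ on $\tilde{U}$ is represented by
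a form $\tilde{\omega}$. Its pull back $\omega$ to $\varepsilon=0$
represents $L$.

Let $p\in\Gamma$. If $y_{0}=y_{1}=0$ at $p$, then $p$ is a singular
point of the base scheme $y_{0}=y_{1}=0$ of the pencil on $Y$. Here
and below the pencil is taken general, so that this scheme is smooth
and the case does not occur. By symmetry we may then assume that $p$
lies in the chart $y_{0}=1$, which is $\C^{4}$ with coordinates
$t=y_{1}$ and $x_{1},x_{2},x_{3}$. This chart meets $C$ in a finite
set.

Fix $k\ge 2$. Let $h=(h_{1},\ldots,h_{s})$, where each $h_{i}$ is a
linear combination of the monomials of degrees $k$ and $k+1$ centered
at $p$. Pull back $\tilde{F}$, $\tilde{\omega}$ and
$\phi_{\varepsilon}$ by the map $(t,x)\mapsto(1,t,x,h(t,x))$, and
call the results $G$, $\omega_{h}$ and $\phi_{h}$. At a point
$q\ne p$ outside $C$, the affine map that sends $h$ to the $1$-jet of
the matrix $\phi_{h}$ is surjective. The equations
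$G=G_{1}=G_{2}=G_{3}=0$ hold at $q$ in two cases. Either
$\phi_{h}(q)$ has corank at least $2$, or it has corank one and the
derivatives of $\phi_{h}$ satisfy three independent linear
conditions. Both cases have codimension at least $4$. So for general
$h$ these equations have finitely many solutions.

The point $p$ is a solution, since $G\equiv F$ modulo $\mm_{p}^{k}$.
A punctured neighborhood of $p$ in $\{G=0\}$ is smooth, so it is
mapped to $\tilde{U}$. Thus Lemma~\ref{lemma:square} applies to
$\omega_{h}$ near $p$. Since $Q_{\omega_{h}}\equiv Q_{\omega}$ and
$G_{i}\equiv F_{i}$ modulo $\mm_{p}^{k-1}$, we get
$$
Q_{\omega}^{2}\in(F,F_{1},F_{2},F_{3})+\mm_{p}^{k-1}.
$$
This holds for every $k$. By Krull's intersection theorem,
$Q_{\omega}^{2}=0$ in $\OO_{\Gamma,p}$.

Finally, replace $\omega$ and $\beta_{i}$ by their components of
weights $2n$ and $n$. The new form still represents $L$. By
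Lemma~\ref{lemma:existence}, its coefficient $Q_{\omega}$ is
unchanged modulo $(F,F_{1},F_{2},F_{3})$.
\end{proof}

\section{Hyperplane sections.}
\label{section:sections}

The goal of this section is to show that the form $\omega$ detects
the class of $D$, and that it does so on a hyperplane. For the rest
of the paper we assume that
\begin{equation}
\label{equation:assumption}
d^{*}(B)\ge nb^{m}-2ab\quad\text{or}\quad B\text{ has isolated singularities.}
\end{equation}
Let $H\subset\PP^{m+1}$ be a general hyperplane. We use the same
letter for its pull back to $Y$ when we speak of divisor classes. For
a singular point $p$ of $B\cap H$, let $\tau_{p}$ be its Tjurina
number. Put $\tau=\sum\tau_{p}$.

\begin{lemma}
\label{lemma:tau}
The hypersurface $B$ is integral, $Y$ is normal, and
$\sum(\tau_{p}+1)\le a$. In particular, $\tau\le a-1$.
\end{lemma}

\begin{proof}
This is clear if $B$ has isolated singularities. So assume the
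inequality in \eqref{equation:assumption}. If $B$ is not integral,
then its components have degree at most $b$, and
$d^{*}(B)\le n(b-1)^{m}<nb^{m}-2ab$. Thus $B$ is integral, which
implies normality when $Y=X$. If $Y=V$ is not normal, then its
general plane section is singular, and Theorem~\ref{theorem:polar}
gives
$$
d^{*}(V)\le\frac{d_{1}^{3}}{d_{0}^{2}}\le n\Big(b-\frac{2}{n}\Big)^{3}<nb^{3}-6b^{2}+12<nb^{3}-2b^{2}.
$$
Hence $Y$ is normal, and $d_{m-2}=nb^{m-2}$. If
$\sum(\tau_{p}+1)\ge a+1$, then $d_{m-1}\le nb^{m-1}-(a+1)$, because
a Milnor number is at least the Tjurina number. Then
$$
d^{*}(B)\le\frac{d_{m-1}^{2}}{d_{m-2}}\le nb^{m}-2(a+1)b+\frac{(a+1)^{2}}{n}<nb^{m}-2ab,
$$
since $a+1\le n<2b$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:simply-connected}
The variety $\hat{U}$ is simply connected.
\end{lemma}

\begin{proof}
Let $H^{\circ}=H\setminus\mathrm{Sing}(B\cap H)$. Let $W$ be
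$H^{\circ}$ if $Y=V$, and the total space of $\OO(r)$ over
$H^{\circ}$ if $Y=X$. The preimage $U_{H}$ of $H$ in $U$ is the
surface $F=0$ in $W$. The affine cone $\hat{W}$ over $W$ is the
complement in $\C^{4}$ of finitely many linear subspaces of
codimension at least $2$. So it is simply connected.

Let $\mathcal{G}$ be the space of forms of degree $n$ on $H$ that
have multiplicity at least $\tau_{p}+1$ at every singular point $p$
of $B\cap H$. Since $\sum(\tau_{p}+1)\le n-1$, products of linear
forms show that $\mathcal{G}$ defines an injective morphism on
$H^{\circ}$. Hence $F$ and $\mathcal{G}$ define a morphism on $W$
with finite fibers. Take a general $G\in\mathcal{G}$, and let
$W_{\varepsilon}\subset W$ be the surface $F+\varepsilon G=0$. For
small $\varepsilon\ne 0$ the pair $(W,W_{\varepsilon})$ is
$2$-connected by Theorem~\ref{theorem:Lefschetz}. The same then holds
for the pair of $\C^{*}$-bundles over it, so $\hat{W}_{\varepsilon}$
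is simply connected.

We compare $W_{\varepsilon}$ with $W_{0}=U_{H}$ by Mather's method.
The preimage of $H$ in $Y$ has one singular point over each $p$, with
Tjurina number $\tau_{p}$. Let $w_{1},w_{2},w_{3}$ be ambient local
coordinates at this point, and let $\mm$ be the ideal they generate
in $\C\{w,\varepsilon\}$. Put
$$
\mathfrak{a}_{0}=(F)+\mm\cdot(\partial_{w}F),\qquad
\mathfrak{a}=(F+\varepsilon G)+\mm\cdot(\partial_{w}(F+\varepsilon G)).
$$
The ideal $\mathfrak{a}_{0}$ contains $\mm^{\tau_{p}+1}$, so it
contains $G$ and $\mm\cdot(\partial_{w}G)$. Thus
$\mathfrak{a}\subset\mathfrak{a}_{0}\subset\mathfrak{a}+\varepsilon\mathfrak{a}_{0}$,
and Nakayama's lemma gives $G\in\mathfrak{a}_{0}=\mathfrak{a}$. So
there is a vector field
$\partial_{\varepsilon}+\sum v_{i}\partial_{w_{i}}$ with
$v_{i}\in\mm$ that is tangent to the hypersurface
$F+\varepsilon G=0$. Away from the singular points, the compact
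surfaces $F+\varepsilon G=0$ form a smooth family for small
$\varepsilon$. Patching vector fields by a partition of unity, we
obtain an isotopy from $U_{H}$ to $W_{\varepsilon}$ inside $W$.

Hence the $\C^{*}$-bundle over $U_{H}$ is simply connected. By
Theorem~\ref{theorem:Lefschetz} the pair $(U,U_{H})$ is
$2$-connected, so $\hat{U}$ is simply connected too.
\end{proof}

Suppose from now on that $D$ is not linearly equivalent to a multiple
of $H$. Let $\omega$ be the form given by
Proposition~\ref{proposition:square}. Denote by $\iota$ the
contraction with the weighted Euler vector field on $\C^{5}$.

\begin{lemma}
\label{lemma:non-trivial}
The form $\omega$ is not trivial.
\end{lemma}

\begin{proof}
Suppose that $\omega\equiv dF\wedge\beta$ modulo $F$. Then
$\beta_{i}-\beta=dF\wedge\alpha_{i}$ for unique $1$-forms
$\alpha_{i}$ on $\hat{U}_{i}$, and
$\alpha_{j}-\alpha_{i}=d\log g_{ij}$. Replace $\alpha_{i}$ by its
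component of weight $0$. The functions $\iota\alpha_{i}$ glue to a
function of weight $0$ on $\hat{U}$, which is a constant $c$. The
forms $d\alpha_{i}$ glue to a $2$-form $\eta$ of weight $0$ on
$\hat{U}$. We claim that $\eta=0$.

Assume first that $B$ has isolated singularities. The forms
$\alpha_{i}-c\,d\log z_{i}$ descend to $U_{i}$, and $\eta$ descends
to $U$. On the smooth projective surface $U_{H}$ the holomorphic
$2$-form $\eta$ represents a linear combination of the Chern classes
of $D$ and $H$. These have type $(1,1)$, so $\eta$ restricts to zero
on $U_{H}$. As $H$ is general, $\eta=0$.

Now assume the inequality in \eqref{equation:assumption}, and suppose
that $\eta\ne 0$. For general linear forms $y_{0}$ and $y_{1}$ on
$\PP^{m+1}$ we have $dy_{0}\wedge dy_{1}\wedge\eta\ne 0$. The
canonical bundle of $\hat{U}$ is generated by the residue of
$dy_{0}\wedge dy_{1}\wedge dx/F$, which has weight $4-a$. The ratio
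of these two $4$-forms is an element of $R/(F)$ of weight $a-2$, that
is, a non-zero form $G$ of degree $a-2$ on $\PP^{m+1}$.

Consider the $d^{*}(B)$ points of $\Gamma$ that are smooth on $B$.
Over them $dy_{0}\wedge dy_{1}$ vanishes on $\hat{U}$, so $G$
vanishes at these points. They are isolated in $\Gamma$. Hence they
remain isolated in the intersection of $\{G=0\}$ with $m-1$ general
linear combinations of $F_{1},\ldots,F_{m}$ and one general form of
degree $n$ in the ideal of $\Gamma\subset\PP^{m+1}$. By B\'ezout's
theorem,
$$
d^{*}(B)\le(a-2)b^{m-1}n\le nb^{m}-2nb^{m-1}<nb^{m}-2ab.
$$
This contradiction proves the claim.

So the forms $\alpha_{i}$ define a flat connection. By
Lemma~\ref{lemma:simply-connected} there are nowhere vanishing
holomorphic functions $s_{i}$ on $\hat{U}_{i}$ with
$d\log s_{i}=\alpha_{i}$ and $s_{j}=g_{ij}s_{i}$. They are
homogeneous of weight $c$, so $c\in\mathbb{Z}$. The functions
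$f_{i}y_{0}^{c}/s_{i}$ glue to a meromorphic function on $U$. It
extends to the normal projective variety $Y$ by Levi's theorem, and
so it is rational. Thus $D+cH\sim 0$, contrary to the choice of $D$.
\end{proof}

By a \emph{syzygy} we mean a homogeneous polynomial vector field
$\xi$ on $\C^{5}$ with $\xi(F)=0$. We write $\xi_{0}=\xi(y_{0})$ and
$\xi_{1}=\xi(y_{1})$. A syzygy is \emph{Koszul} if it is an
$R$-linear combination of the fields
$F_{z}\partial_{w}-F_{w}\partial_{z}$, where $z$ and $w$ are
coordinates. By Euler's formula, a Koszul syzygy satisfies
$y_{1}\xi_{0}-y_{0}\xi_{1}\in(F,F_{1},F_{2},F_{3})$.

\begin{lemma}
\label{lemma:syzygy}
There is a syzygy $\xi$ that is not Koszul, such that $\xi_{0}$ and
$\xi_{1}$ have weight $a+b-2$ and
$Q_{\omega}\equiv y_{1}\xi_{0}-y_{0}\xi_{1}$ modulo
$(F,F_{1},F_{2},F_{3})$.
\end{lemma}

\begin{proof}
The form $dF\wedge\omega$ vanishes along $\hat{U}$. So
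$dF\wedge\omega=nF\Theta$, where $\Theta$ is a $4$-form of weight
$2n$ with $dF\wedge\Theta=0$. Therefore $\Theta$ is the contraction
of $dy_{0}\wedge dy_{1}\wedge dx$ with a syzygy $\xi$, and $\xi_{0}$
and $\xi_{1}$ have weight $n+a-3=a+b-2$.

Since $g_{ij}$ has weight $0$, the sections $\iota\beta_{i}$ glue,
and they come from a $1$-form $\zeta$ on $\C^{5}$. Then
$\iota\omega=-dF\wedge\zeta+F\zeta'$ for a $2$-form $\zeta'$.
Applying $\iota$ to $dF\wedge\omega=nF\Theta$ and dividing by $nF$,
we get
$$
\omega=\iota\Theta+\tfrac{1}{n}\,dF\wedge\zeta'.
$$
This gives the congruence for $Q_{\omega}$. If $\xi$ were Koszul,
then $\Theta\in dF\wedge\Omega^{3}$, and $\omega$ would be trivial.
This is excluded by Lemma~\ref{lemma:non-trivial}.
\end{proof}

Let $P=\C[y_{0},y_{1},x_{1},\ldots,x_{m}]$. If $Y=X$, then
$F_{3}=2x_{3}$, and we identify $P$ with $R/(F_{3})$ and keep the
same letters for the images of polynomials. In both cases $\Gamma$ is
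defined in $\PP^{m+1}$ by the ideal
$K=(F,F_{1},\ldots,F_{m})\subset P$.

The axis of the general pencil spanned by $y_{0}$ and $y_{1}$ meets
$B$ in a smooth scheme. So $y_{0},y_{1},F_{1},\ldots,F_{m}$ have no
common zeros, and $M=P/(F_{1},\ldots,F_{m})$ is a free module of rank
$b^{m}$ over $\Lambda=\C[y_{0},y_{1}]$. Since $M$ is a complete
intersection, there is a $\Lambda$-linear map $\lambda:M\to\Lambda$
such that the pairing $\lambda(uv)$ is perfect. It lowers degrees by
$$
\sigma=m(b-1)=2a+b-3.
$$

Let $T$ be the $\Lambda$-torsion submodule of $P/K$, and let
$I_{Z}\subset P$ be its preimage. This ideal is unmixed and defines
the purely one-dimensional part $Z$ of $\Gamma$. If $Z$ is empty,
then $I_{Z}=P$. We take $H=\{y_{1}=0\}$ to be a general member of the
pencil. Then $H$ is transversal to $Z_{\mathrm{red}}$, and $T$
vanishes after localization at the prime $(y_{1})$ of $\Lambda$. The
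scheme $Z\cap H=\Gamma\cap H$ is the Tjurina scheme of $B\cap H$, so
$\deg Z=\tau$.

A bar denotes the image modulo $y_{1}$. Let $I\subset\bar{P}$ be the
saturated ideal of $Z\cap H$, so that $I/\bar{K}$ is the
$\C[y_{0}]$-torsion of $\bar{P}/\bar{K}$. Let
$J=(F_{y_{0}},F_{1},\ldots,F_{m})\bar{P}$ be the Jacobian ideal of
$B\cap H$. In $\bar{M}$ we have $nF=y_{0}F_{y_{0}}$, and $y_{0}$ is
not a zero divisor. Hence $\bar{K}\subset J\subset I$, the module
$I/J$ has finite length, and
\begin{equation}
\label{equation:colon}
y_{0}u\in\bar{K}\iff u\in J.
\end{equation}
We shall use the standard properties of a finite scheme of length
$\tau$. Namely, $\dim(\bar{P}/I)_{j}\ge\min(j+1,\tau)$, the
$\C[y_{0}]$-module $\bar{P}/I$ is free with generators of degree at
most $\tau-1$, and $I$ has generators of degree at most $\tau$ and
relations of degree at most $\tau+1$.

\begin{lemma}
\label{lemma:kernel}
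Multiplication by $F_{y_{0}}$ is injective on $\bar{M}_{j}$ for
$j\le\sigma-\tau$.
\end{lemma}

\begin{proof}
If $F_{y_{0}}u=0$, then the map $v\mapsto\lambda(uv)$ from $\bar{M}$
to $\C[y_{0}]$ factors through $\bar{P}/I$. It sends the generators
of this module to elements of degree at most $j+\tau-1-\sigma<0$. So
the map is zero, and $u=0$.
\end{proof}

\begin{lemma}
\label{lemma:socle}
Let $q\in H$ be a point, and let $u\in\bar{P}\setminus J$ be a form
of degree $j<\sigma$. Then $\ell u\notin J$ for some linear form
$\ell$ that vanishes at $q$.
\end{lemma}

\begin{proof}
Let linear forms $\ell_{1},\ldots,\ell_{m}$ generate the ideal
$I_{q}$ of $q$. The $i$-th cohomology of their Koszul complex
$\bar{M}\to\bar{M}^{m}\to\cdots$ is
$\mathrm{Tor}^{\bar{P}}_{m-i}(\bar{M},\bar{P}/I_{q})$. Computing this
from the Koszul resolution of $\bar{M}$, we see that an $i$-cocycle
is a coboundary if its entries have degree less than $(m-i)(b-1)$.

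Suppose that $\ell_{i}u=F_{y_{0}}v_{i}$ in $\bar{M}$ for all $i$. The
elements $\ell_{i}v_{k}-\ell_{k}v_{i}$ are killed by $F_{y_{0}}$ and
have degree $j+2-b\le\sigma-\tau$. They vanish by
Lemma~\ref{lemma:kernel}. Since $\deg v_{i}=j+1-b<(m-1)(b-1)$, we get
$v_{i}=\ell_{i}v$ for some $v$. Then $u-F_{y_{0}}v$ is killed by all
$\ell_{i}$ and has degree less than $m(b-1)$. So it is zero, and
$u\in J$.
\end{proof}

\begin{lemma}
\label{lemma:Q}
There is a form $Q\in P$ of degree $a+b-1$ such that
\begin{enumerate}
\item $y_{1}^{k}Q\in(Q_{\omega})+K$ for some $k\ge 0$;
\item $QF_{y_{0}}$ and $QF_{y_{1}}$ lie in $K$;
\item $\bar{Q}\bar{g}\notin\bar{K}$ for some form $g\in I_{Z}$ of
degree $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a syzygy with $\deg\xi_{1}\le a+b-2$ such that the image
of $\xi_{1}$ in $\bar{P}$ lies in $J$. Subtracting a Koszul syzygy,
we may assume that $y_{1}$ divides $\xi_{1}$. Then
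$\xi_{0}F_{y_{0}}=0$ in $\bar{M}$. Since $a+b-2\le\sigma-\tau$,
Lemma~\ref{lemma:kernel} gives $\xi_{0}=0$ in $\bar{M}$. Subtracting
another Koszul syzygy, we may assume that $y_{1}$ also divides
$\xi_{0}$. What remains modulo $y_{1}$ is a relation among
$F_{1},F_{2},F_{3}$, which form a regular sequence in $R/(y_{1})$.
Thus $\xi$ is divisible by $y_{1}$ up to a Koszul syzygy.

Apply this repeatedly to the syzygy of Lemma~\ref{lemma:syzygy}. As
it is not Koszul, the process stops. We obtain $k\ge 0$ and a syzygy
$\xi'$ such that $\xi-y_{1}^{k}\xi'$ is Koszul and
$\bar{\xi}'_{1}\notin J$. By Lemma~\ref{lemma:socle} there is a form
$h$ of degree $k$ such that $u=\bar{h}\bar{\xi}'_{1}\notin J$. The
degree of $u$ is $a+b-2$. Put
$$
Q=h(y_{1}\xi'_{0}-y_{0}\xi'_{1}).
$$
Then (1) holds. Assertion (2) holds because $K$ contains both
$\xi'_{0}F_{y_{0}}+\xi'_{1}F_{y_{1}}$ and
$y_{0}F_{y_{0}}+y_{1}F_{y_{1}}$.

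Let $Z_{i}$ be the reduced components of $Z$, with degrees $e_{i}$
and multiplicities $t_{i}$. Then $\sum e_{i}t_{i}=\tau$ and
$\prod I_{Z_{i}}^{t_{i}}\subset I_{Z}$. Form a list
$q_{1},\ldots,q_{\tau}$ in which every point of $Z_{i}\cap H$ occurs
$t_{i}$ times. Since $a+b-2+(\tau-1)<\sigma$, Lemma~\ref{lemma:socle}
gives linear forms $\ell_{j}$ with $\ell_{j}(q_{j})=0$ and
$u\ell_{1}\cdots\ell_{\tau}\notin J$. By Theorem~\ref{theorem:GLP},
every form of degree $e_{i}$ on $H$ that vanishes on $Z_{i}\cap H$
lifts to $I_{Z_{i}}$. Hence $\ell_{1}\cdots\ell_{\tau}=\bar{g}$ for
some $g\in I_{Z}$. As $\bar{Q}=-y_{0}u$, assertion (3) follows from
\eqref{equation:colon}.
\end{proof}

\section{Tangent hyperplanes.}
\label{section:class}

We can now bound the class of $B$ and obtain the first assertions of
Theorems~\ref{theorem:first} and \ref{theorem:second}. Keep the
notation and assumptions of Section~\ref{section:sections}. Let
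$\TT\subset\OO_{\Gamma}$ be the sheaf associated with $T$. It has
finite length, and its support is disjoint from $H$. Put
$$
I'=\bar{I}_{Z}+J\subset I,\qquad\Delta=\dim I/I'.
$$

\begin{lemma}
\label{lemma:upper}
One has $\len\TT\le nb^{m}-2\tau(a+b)+\tau(\tau+1)-2\Delta$.
\end{lemma}

\begin{proof}
Let $\mathcal{M}$ and $\mathcal{E}$ be the vector bundles on
$\PP^{1}=\mathrm{Proj}(\Lambda)$ associated with $M$ and $P/I_{Z}$.
Their ranks are $b^{m}$ and $\tau$. The cokernel of
$F:\mathcal{M}(-n)\to\mathcal{M}$ is an extension of $\mathcal{E}$ by
the direct image of $\TT$. Multiplication by $F$ is self-adjoint for
the perfect pairing $\mathcal{M}\times\mathcal{M}\to\OO(-\sigma)$, so
its kernel is $\mathcal{E}^{\vee}(-\sigma-n)$. Taking degrees and
using $\sigma+n=2a+2b-2$, we get
$$
\len\TT=nb^{m}-\tau(2a+2b-2)-2\deg\mathcal{E}.
$$
The form $y_{1}$ is not a zero divisor on $P/I_{Z}$. So for $k\gg 0$
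we have
\begin{align*}
\deg\mathcal{E}+\tau(k+1)&=\sum_{j=0}^{k}\dim(\bar{P}/\bar{I}_{Z})_{j}
\ge\Delta+\sum_{j=0}^{k}\dim(\bar{P}/I)_{j}\\
&\ge\Delta+\tau(k+1)-\frac{\tau(\tau-1)}{2}.
\end{align*}
Substituting this bound for $\deg\mathcal{E}$ proves the lemma.
\end{proof}

\begin{lemma}
\label{lemma:lower}
One has $\len(Q\TT)\ge(a-\tau)(b-\tau)-\Delta$.
\end{lemma}

\begin{proof}
Every $u\in I_{Z}$ can be written as $u=Fu'$ in
$M\otimes\Lambda_{(y_{1})}$. For $u,v\in I_{Z}$ put
$$
\Phi(u,v)=\lambda(u'v)=\lambda(uv')\in\Lambda_{(y_{1})}.
$$
This does not depend on the choice of $u'$ and $v'$. The form $\Phi$
is symmetric, $\Phi(hu,v)=\Phi(u,hv)$ for $h\in P$, and
$\Phi(K,I_{Z})\subset\Lambda$. The same formula in $\bar{M}$ defines
a form $\bar{\Phi}$ on $I$ with values in $\C[y_{0},y_{0}^{-1}]$ and
with the analogous properties. For $u,v\in I_{Z}$, the value of
$\Phi(u,v)$ at $y_{1}=0$ is $\bar{\Phi}(\bar{u},\bar{v})$. Let
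$\langle u,v\rangle$ be the coefficient of $y_{0}^{-1}$ in
$\bar{\Phi}(u,v)$. For forms $u$ and $v$ it is zero unless
$\deg u+\deg v=\sigma+n-1=2a+2b-3$.

The kernel of the pairing $\langle\ ,\ \rangle$ on $I$ is $\bar{K}$.
Indeed, suppose that $\langle u,I\rangle=0$. Since $I$ is stable
under multiplication by $y_{0}$, we have
$\bar{\Phi}(u,I)\subset\C[y_{0}]$. The image of $I$ in $\bar{M}$ is a
direct summand over $\C[y_{0}]$. So there is $u''\in\bar{M}$ with
$\bar{\Phi}(u,v)=\lambda(u''v)$ for all $v\in I$. Taking $v=Fw$, we
get $\lambda(uw)=\lambda(Fu''w)$ for all $w$, and hence $u=Fu''$ in
$\bar{M}$.

Now put
$$
I''=\{u\in I'\mid\langle\bar{Q}u,I'\rangle=0\},\qquad E=I/I''.
$$
Then $I''$ is a homogeneous ideal, and it contains $J$ by
Lemma~\ref{lemma:Q}(2). By Lemma~\ref{lemma:Q}(3) there is a form
$v\in I$ of degree $a+b-2-\tau$ with
$\langle\bar{Q}v,\bar{g}\rangle=\langle\bar{Q}\bar{g},v\rangle\ne 0$.
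As $\bar{g}\in I'$, we have $v\notin I''$. So
Lemma~\ref{lemma:growth} applies to the quotient $E$ of $I/J$, and
gives
\begin{equation}
\label{equation:E}
\Delta+\dim I'/I''=\dim E\ge(a-\tau)(b-\tau).
\end{equation}

Let $N\subset I_{Z}$ be the homogeneous ideal of all $u$ such that
$Qu$ vanishes on $\Gamma$. The sheaf associated with $I_{Z}/N$ is
isomorphic to $Q\TT$, and $y_{1}$ is not a zero divisor on $I_{Z}/N$.
Therefore
$$
\len(Q\TT)=\dim I_{Z}/(N+y_{1}I_{Z}).
$$
If $u\in N$, then $y_{0}^{k}Qu$ and $y_{1}^{k}Qu$ lie in $K$ for
$k\gg 0$. Hence $\Phi(Qu,I_{Z})\subset\Lambda$, and
$\langle\bar{Q}\bar{u},\bar{I}_{Z}\rangle=0$. We also have
$\langle\bar{Q}\bar{u},J\rangle=\langle\bar{u},\bar{Q}J\rangle=0$, so
$\bar{u}\in I''$. Thus $I'/I''$ is a quotient of
$I_{Z}/(N+y_{1}I_{Z})$, and the lemma follows from
\eqref{equation:E}.
\end{proof}

By Proposition~\ref{proposition:square} and Lemma~\ref{lemma:Q}(1),
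the form $Q^{2}$ vanishes on $\Gamma\setminus H$. So for every point
$p\in\Gamma$ the image of $Q$ on $\TT_{p}$ is contained in its
kernel, and
\begin{equation}
\label{equation:local}
\len\TT_{p}-2\len(Q\TT_{p})\ge 0.
\end{equation}
Suppose that $p$ is one of the $d^{*}(B)$ points of $\Gamma$ that are
smooth on $B$. Then $\TT_{p}=\OO_{\Gamma,p}\ne 0$. One of $F_{y_{0}}$
and $F_{y_{1}}$ does not vanish at $p$, so $Q\TT_{p}=0$ by
Lemma~\ref{lemma:Q}(2). Thus the inequality \eqref{equation:local} is
strict at $p$. Summing over all points and using
Lemmas~\ref{lemma:upper} and \ref{lemma:lower}, we obtain
\begin{equation}
\label{equation:main}
d^{*}(B)\le\len\TT-2\len(Q\TT)\le nb^{m}-2ab-\tau(\tau-1).
\end{equation}

If $d^{*}(B)>nb^{m}-2ab$, then $Y$ is normal by
Lemma~\ref{lemma:tau}, and \eqref{equation:main} shows that the
divisor $D$ cannot exist. This proves the first assertions of
Theorems~\ref{theorem:first} and \ref{theorem:second}.

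\section{Isolated singularities.}
\label{section:isolated}

This section contains the proof of Theorem~\ref{theorem:third}.
Suppose that $Y$ has isolated singularities. Then
\eqref{equation:assumption} holds, $\tau=\Delta=0$, and
$\TT=\OO_{\Gamma}$. Let $\Sigma\subset\Gamma$ be the subscheme
defined by the annihilator of $Q$. By Lemma~\ref{lemma:lower} it has
length at least $ab$. So Theorem~\ref{theorem:third} follows from the
next lemma, since $D$ is Cartier at the smooth points of $Y$.

\begin{lemma}
\label{lemma:Milnor}
Let $p\in\Gamma$. If $D$ is Cartier at $p$, then $p\notin\Sigma$. If
$p$ is a singular point of $Y$, then
$\len\OO_{\Sigma,p}\le\lceil\mu_{p}/2\rceil$.
\end{lemma}

\begin{proof}
We work in the chart $y_{1}=1$ and put $t=y_{0}$. The pull back of
$\omega$ to this chart, which we still call $\omega$, represents
$\OO(D)$. By Lemma~\ref{lemma:Q}(1), we have
$\len\OO_{\Sigma,p}\le\len(Q_{\omega}\OO_{\Gamma,p})$. If $D$ is
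Cartier at $p$, then $\omega$ is trivial near $p$ by
Lemma~\ref{lemma:existence}, and this length is zero.

Let $p$ be singular. Write $dF\wedge\omega=Fu\,dt\wedge dx$. The ring
$A=\OO_{\C^{4},p}/(F_{1},F_{2},F_{3})$ is Cohen--Macaulay of
dimension one, and $F$ and $F_{t}$ are not zero divisors in it. In
$A$ we have $Fu=F_{t}Q_{\omega}$. So $hQ_{\omega}\in FA$ if and only
if $hu\in F_{t}A$. Therefore $Q_{\omega}\OO_{\Gamma,p}$ has the same
length as the ideal generated by $u$ in the Milnor algebra
$A/F_{t}A$. The class of $u$ in this algebra does not change if we
add a multiple of $F$ to $\omega$.

We claim that after such a change the form $\omega/F^{2}$ is closed.
Lift $\beta_{i}$ and $g_{ij}$ to open subsets of $\C^{4}$, and write
$$
\omega=dF\wedge\beta_{i}+F\gamma_{i},\qquad
\beta_{j}-\beta_{i}=dF\wedge d\log g_{ij}+F\zeta_{ij}.
$$
Put $\eta_{i}=\gamma_{i}+d\beta_{i}$. Then
$\omega/F^{2}+d(\beta_{i}/F)=\eta_{i}/F$, which gives
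$\eta_{j}-\eta_{i}=F\,d\zeta_{ij}$. So all $\eta_{i}$ agree modulo
$F$ with one form $\eta$ on $\C^{4}$. The form
$$
d\Big(\frac{\omega-F\eta}{F^{2}}\Big)=d\Big(\frac{\eta_{i}-\eta}{F}\Big)
$$
is regular outside the singular points of $Y$, and hence everywhere.
It equals $d\kappa$ for a regular $3$-form $\kappa$. Replacing
$\omega$ by $\omega-F\eta-F^{2}\kappa$ proves the claim.

On the Milnor fiber $F=\varepsilon$, the form $u\,dt\wedge dx/dF$ is
now $\varepsilon$ times the restriction of the closed form
$\omega/F^{2}$. Its periods are constant multiples of $\varepsilon$.
By Theorem~\ref{theorem:spectrum} we have $u\in\mathcal{V}^{2}$ and
$\mm_{p}u\subset\mathcal{V}^{>2}$. Put
$\nu=\dim\mathrm{Gr}^{2}_{\mathcal{V}}$. By symmetry,
$\dim\mathcal{V}^{>2}=(\mu_{p}-\nu)/2$. So the ideal generated by $u$
has length at most
$$
\frac{\mu_{p}-\nu}{2}+\min(\nu,1)\le\frac{\mu_{p}+1}{2}.
$$
As the length is an integer, it is at most $\lceil\mu_{p}/2\rceil$.
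\end{proof}

\section{Extremal 3-folds.}
\label{section:extremal}

It remains to prove the second assertions of
Theorems~\ref{theorem:first} and \ref{theorem:second}. Suppose that
$d^{*}(B)=nb^{m}-2ab$. Then $Y$ is normal by Lemma~\ref{lemma:tau}. A
plane in $V$ has degree one. If $f=g_{r}^{2}+h_{1}f_{2r-1}$, then so
does the surface $h_{1}=x_{3}-g_{r}=0$ in $X$. In either case $Y$ is
not factorial.

Conversely, suppose that $Y$ is not factorial. Then
\eqref{equation:main} gives $\tau\le 1$, and all inequalities used to
derive it are equalities. In particular, equality holds in
Lemma~\ref{lemma:lower}, and it holds in \eqref{equation:local} at
every singular point $p$ of $B$. So at every such point the kernel of
$Q$ on $\TT_{p}$ is $Q\TT_{p}$.

\begin{lemma}
\label{lemma:no-line}
The singularities of $B$ are isolated.
\end{lemma}

\begin{proof}
Otherwise $\tau=1$, and $Z$ is a reduced line of singular points.
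Since $Q^{2}$ vanishes on $\Gamma\setminus H$, we have $Q\in I_{Z}$.
At a point $p\in Z\setminus H$, the germ of $Q$ is thus an element of
$\TT_{p}$ that is killed by $Q$. Hence
$Q\in Q\TT_{p}\subset Q\mm_{p}$, so $Q=0$ in $\OO_{\Gamma,p}$. Then
$\TT_{p}=Q\TT_{p}=0$. We also have $\TT_{p}=0$ for $p\in H$.
Therefore $\Gamma$ coincides with the line $Z$ in a neighborhood of
$Z$.

The determinant of the matrix
$(\partial F_{i}/\partial x_{j})_{1\le i,j\le m}$ is a form of degree
$m(n-2)>0$, so it vanishes at some point $p\in Z$. A non-zero vector
in the kernel of this matrix is tangent to $\Gamma$ at $p$, and is
tangent to the member of the pencil through $p$. But $Z$ misses the
axis of the pencil, so it is transversal to all members. This is a
contradiction.
\end{proof}

Thus $\tau=0$, and the scheme $\Sigma$ of
Section~\ref{section:isolated} has length $ab$.

\begin{lemma}
\label{lemma:plane}
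The scheme $\Sigma$ is a complete intersection of two curves of
degrees $a$ and $b$ in a plane $\Pi\subset\PP^{m+1}$.
\end{lemma}

\begin{proof}
In the proof of Lemma~\ref{lemma:lower} we now have $I_{Z}=P$, and
$N$ is the saturated ideal of $\Sigma$. Since the length of $\Sigma$
is $ab$, we get $\bar{P}/\bar{N}=E$, and Lemma~\ref{lemma:growth}
gives $\dim E_{k}=\min(k+1,a,a+b-1-k)$ for $0\le k\le a+b-1$. In
particular, $\dim(P/N)_{1}=3$, so $\Sigma$ spans a plane $\Pi$.
Moreover, $\dim(P/N)_{a}<\binom{a+2}{2}$, so $\Sigma$ lies on a curve
of degree $a$ in $\Pi$.

By Lemma~\ref{lemma:Q}(2), the ideal $N$ contains all partial
derivatives of the equation of $B$. They have finitely many common
zeros. So a general linear combination of them meets the curve in a
scheme of length $ab$. This scheme contains $\Sigma$, and hence
equals $\Sigma$.
\end{proof}

\begin{lemma}
\label{lemma:double}
At every point $p\in\Sigma$, the local equation of $B$ lies in the
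square of the ideal of $\Sigma$.
\end{lemma}

\begin{proof}
The point $p$ is singular on $B$. Let $\mu'\ge 1$ be the Milnor
number of the section of $B$ by the member of the pencil through $p$,
and put $k=\len\OO_{\Sigma,p}$. Theorem~\ref{theorem:polar}(3), the
equality in \eqref{equation:local}, and Lemma~\ref{lemma:Milnor} give
$$
\mu_{p}+\mu'=\len\OO_{\Gamma,p}=2k\le\mu_{p}+1.
$$
So $\mu'=1$ and $\mu_{p}=2k-1$. The Hessian at $p$ then has corank at
most one, and in suitable analytic coordinates $B$ is given by
$$
w_{1}^{2}+\cdots+w_{m}^{2}+w_{m+1}^{2k}=0.
$$
The ideal of $\Sigma$ has colength $k$ and contains the local
equation and its derivatives. Hence it is
$(w_{1},\ldots,w_{m},w_{m+1}^{k})$.
\end{proof}

Let $G$ and $G'$ be the forms of degrees $a$ and $b$ that define
$\Sigma$ in $\Pi$. The square of a complete intersection ideal is
saturated. So by Lemma~\ref{lemma:double} the restriction of the
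equation of $B$ to $\Pi$ is a form of degree $n$ in
$(G^{2},GG',G'^{2})$.

If $Y=V$, then all three generators have degree $2n-2>n$, and
therefore $\Pi\subset V$. If $Y=X$, then only $G^{2}$ has degree at
most $2r$. So $f\vert_{\Pi}$ is a constant multiple of $G^{2}$, and
$f=g_{r}^{2}+h_{1}f_{2r-1}$, where $h_{1}$ is the equation of $\Pi$.
This completes the proofs of Theorems~\ref{theorem:first} and
\ref{theorem:second}.

\end{document}
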